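\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Autz}{\operatorname{Aut}^\circ}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Chi}{\mathcal X}
\newcommand{\OO}{\mathcal O}
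\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathrm V}
\newcommand{\N}{\mathrm N}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Automorphism group schemes of regular embeddings]{On automorphism group schemes of regular embeddings in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic. Let $X$ be a complete regular embedding, in the sense that $\Lie G$ generates its logarithmic tangent sheaf. For every set $\D$ of $G$-stable prime divisors, we prove that the group scheme of automorphisms of $X$ preserving each element of $\D$ is smooth, and that its identity component has a Levi subgroup $A$ containing the image of $G$. We determine $A$, generators of the unipotent radical, and the invariants and colored fan of the spherical $A$-variety $X$. This extends Pezzini's results from the complex numbers to all characteristics, $2$ and $3$ included.
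\end{abstract}

\maketitle

\section{Introduction}

Demazure's theorems on the automorphisms of smooth complete toric varieties \cite{De70} and of flag varieties \cite{De77} are valid in every characteristic. Both say that the automorphism group scheme is smooth, and both describe it by combinatorial data.

Regular embeddings of a reductive group $G$ include these two classes, but their automorphisms have been described only in characteristic zero. There Bien and Brion computed the global vector fields \cite{BB96}, and wonderful varieties were treated in \cite{Br07} and \cite{Pe09}. Pezzini \cite{Pe15} then considered a complete regular embedding $X$ and the connected group $\Autz(X,\D)$ preserving each member of a set $\D$ of boundary divisors. He determined a Levi subgroup of this group, and the invariants of $X$ under that subgroup. Later work concerns root subgroups of horospherical varieties \cite{AZ23}, the structure of $\Autz(X)$ in the toroidal horospherical case \cite{BHK26}, and the orbits of $\Autz(X)$ \cite{CR26}, again in characteristic zero. In positive characteristic, Maccan \cite{Ma25} has treated flag varieties with non-reduced stabilizers.

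We prove here that Pezzini's description holds in every characteristic, for the automorphism group \emph{scheme}. Namely, $\Aut(X,\D)$ is always smooth, and its identity component has a Levi subgroup $A(X,\D)$ containing the image of $G$. We give the simple factors of $A(X,\D)$ and generators of the unipotent radical (Theorem~\ref{thm:main}). We also compute the lattice, colors, spherical roots, parabolic subgroup, orbits and colored fan of $X$ under $A(X,\D)$ (Theorem~\ref{thm:inv}). No prime is excluded, and $X$ is not assumed to be projective or to lift to characteristic zero.

The complex proofs use Knop's vanishing theorem for the logarithmic tangent sheaf $\cS_X$ \cite{Kn94}, wonderful closures, the smoothness of all group schemes, and the existence of Levi subgroups. None of these is available to us. We do not prove the vanishing theorem in positive characteristic. Instead, after establishing a local structure theorem in Section~\ref{s:local}, we bound the weights of $H^1(X,\cS_X)$ in Section~\ref{s:poles}. The bound implies that every vector field of non-zero weight is tangent to the reduced automorphism group.

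Vector fields of weight zero are controlled by spherical roots, the subject of Section~\ref{s:roots}. We start from Knop's classification in rank one \cite{Kn14b}. The main result of that section is that the spherical roots, suitably normalized, span a direct summand of the root lattice.

We then follow the filtration
\[
\Autz(X,\partial X)\subseteq\Autz(X,\D\cup(\partial X)^\ell)\subseteq\Autz(X,\D)
\]
introduced in \cite{Pe15}. Here $\partial X$ is the set of boundary divisors, and $(\partial X)^\ell$ consists of those lying on the linear part of the valuation cone. In Section~\ref{s:boundary} we show that the first group is reductive, and that its adjoint group is the connected automorphism group of any closed orbit. The second group is reductive too: it arises from the first by enlarging simple factors according to a table with five rows (Section~\ref{s:nonlinear}). The third adds factors of type $\mathsf A$ and the unipotent radical (Section~\ref{s:linear}). The invariants are computed in Section~\ref{s:inv}.

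Our definition of regularity is the infinitesimal one, so that orbits are separable. Section~\ref{s:insep} shows that this cannot be relaxed. With the set-theoretic definition, smoothness fails in every positive characteristic, and in characteristic $2$ no Levi subgroup need contain $G$.

\subsection*{Notations}
The ground field $k$ is algebraically closed of characteristic $p\ge0$. Algebraic groups are smooth. Kernels, stabilizers and normalizers in them are taken reduced, unless we speak of group schemes.

The group $G$ is connected and reductive, with opposite Borel subgroups $B,B^-$ and maximal torus $T=B\cap B^-$. We write $\g,\ft$ for the Lie algebras of $G,T$, and $\Chi(T)$ for the character group. The roots form the set $\Phi$ and the simple roots the set $\Pi$, numbered as in Bourbaki. A root $\alpha$ has root subgroup $U_\alpha$ and root vector $e_\alpha$. A parabolic subgroup $Q\supseteq B$ has unipotent radical $Q^u$ and opposite $Q^-$. We fix a Weyl-invariant scalar product on $\Chi(T)\otimes\QQ$.

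For a cocharacter acting on a smooth complete variety, the \emph{open cell} is the open stratum of the decomposition of \cite{Bi73}, and the \emph{source} is its set of fixed points.

\section{Regular embeddings and their local structure}\label{s:local}

Let $X$ be a smooth complete irreducible $G$-variety, and $\partial X$ a finite set of $G$-stable prime divisors with simple normal crossings. For $\D\subseteq\partial X$, let $\T_X(-\log\D)$ be the sheaf of vector fields tangent to all elements of $\D$. Put $\cS_X=\T_X(-\log\partial X)$.

\begin{definition}\label{def:regular}
We call $X$ a \emph{complete regular embedding}, or \emph{$G$-regular}, if the action map $\g\otimes\OO_X\to\cS_X$ is surjective.
\end{definition}

For $p=0$ this agrees with the definition used in \cite{Pe15}; see \cite{BB96}. The condition need only be checked on closed orbits. It holds for all $p$ for smooth complete toric varieties, for flag varieties, and for smooth complete toroidal embeddings of reductive groups \cite[Chapter~6]{BK05}. From now on $X$ is $G$-regular. The orbits are then the connected strata of $\partial X$, the stabilizer group schemes are smooth, and orbit closures are $G$-regular.

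Let $\Aut(X,\D)$ be the group scheme of automorphisms preserving each $D\in\D$. Its Lie algebra is $H^0(X,\T_X(-\log\D))$. With $\E=\partial X\smallsetminus\D$ and $M_D=H^0(D,\OO_D(D))$, there is an exact sequence
\begin{equation}\label{eq:seq}
0\to H^0(X,\cS_X)\to\Lie\Aut(X,\D)\to\bigoplus_{D\in\E}M_D.
\end{equation}

We use the theory of spherical embeddings in any characteristic \cite{Kn91}. For a spherical variety, $\Lambda$ is the lattice of weights $\chi$ of $B$-eigenvectors $f_\chi$ in the function field, and $\N=\Hom(\Lambda,\QQ)$. A prime divisor $E$ defines $\rho(E)\in\N$. The $G$-invariant valuations form a polyhedral cone $\V\subseteq\N$, with linear part $\V^\ell$. The set $\Sigma$ of \emph{spherical roots} consists of the primitive elements of $\Lambda$ on the extremal rays of $-\V^\vee$; it lies in $\QQ_{\ge0}\Pi$. The \emph{colors} are the $B$-stable prime divisors that are not $G$-stable, and $P$ is the stabilizer of the open $B$-orbit. A simple root \emph{moves} a color if its minimal parabolic subgroup does not stabilize it. Let $\Phi^u$ be the set of roots of $P^u$.

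\begin{proposition}\label{prop:local}
\begin{enumerate}
\item The variety $X$ is spherical, and no color contains an orbit.
\item Every closed orbit $Z$ is isomorphic to $G/P^-$. If $D_1,\dots,D_r\in\partial X$ are the divisors containing $Z$, their normal weights at the base point $z\in Z$ form the basis of $\Lambda$ dual to $-\rho(D_1),\dots,-\rho(D_r)$.
\item The complement $X^\circ$ of the colors is $P^uT$-equivariantly isomorphic to $P^u\times W$, where $W$ is the toric variety with lattice $\Lambda$ and with the fan of $X$. Moreover $H^1(X^\circ,\OO)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z$ be the $B^-$-fixed point of $Z$, let $P_Z\supseteq B$ be opposite to $G_z$, and let $\gamma_1,\dots,\gamma_r$ be the normal weights. The fiber of $\cS_X$ at $z$ is an extension of $T_zZ$ by the trivial $T$-module $k^r$, and $\ft\to k^r$ is given by the $d\gamma_i$. Hence the $d\gamma_i$ are linearly independent, and $\Lie B$ generates $\cS_X$ near $z$. This proves (1). The cone of $Z$ has full dimension, and its faces correspond to the $2^r$ strata adjacent to $Z$. So $r=\rk\Lambda$, and all closed orbits have the same dimension.

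The set $X^T$ is finite. The open cell of a general dominant cocharacter is therefore a $B$-stable affine space. Its source $z$ has only positive tangent weights, so it is fixed by $B^-$. For this $z$, let $W_Z\cong\mathbb A^r$ be a $T$-stable coordinate subspace transversal to $Z=Gz$. The map from $P_Z^u\times W_Z$ to the cell is $T$-equivariant and \'etale at the attractive fixed point, hence an isomorphism. Thus $k(X)^{P_Z^u}=k(W_Z)$. This field is algebraic over $k(X)^{B^u}$, since both have transcendence degree $r$. So $B^u$ acts trivially on it, and so does $(P_Z,P_Z)$.

It follows that $\Lambda=\bigoplus\ZZ\gamma_i$ for this $Z$, so $\Chi(T)/\Lambda$ has no $p$-torsion if $p>0$. It also follows that the open $B$-orbit is an orbit both of $P_Z$ and of $P_Z^uT$, with $P_Z^u$ acting freely. Since $P\subseteq P_{Z'}$ for every closed orbit $Z'$, comparing dimensions gives $P=P_{Z'}$ for all $Z'$. Applying this to orbit closures, and using \cite[Theorem~2.1]{Kn91}, we see that $X^\circ$ meets each $G$-orbit in one $P^uT$-orbit.

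Now let $Z$ be arbitrary, and let $X_Z^\circ\subseteq X^\circ$ be its affine $B$-stable chart. Lift $T$-homogeneous coordinates of $Z\cap X^\circ$ to this chart. Their zero set contains a $T$-stable slice $W_Z\cong\mathbb A^r$ through $z$. The map $P^u\times W_Z\to X_Z^\circ$ is \'etale at $(e,z)$, hence everywhere. It is surjective, of degree $[\bigoplus\ZZ\gamma_i:\Lambda]$. Apply the extension theorem for $B$-eigenfunctions \cite[Theorems~1.1 and~1.3]{Kn91} to the total space of $\OO_X(D_i)$. It gives $q\gamma_i\in\Lambda$ for a power $q$ of the characteristic exponent. Hence $\gamma_i\in\Lambda$, and the map is an isomorphism. This proves (2).

These charts show that the $f_\chi$ define a $T$-equivariant $P^u$-torsor $X^\circ\to W$. The fan has convex support $\V$, so $H^1(W,\OO_W)=0$ by Demazure's formula for toric cohomology \cite{De70}. Filter $P^u$ by $T$-stable normal subgroups with quotients $\mathbb G_a$. Since $T$ is linearly reductive, we obtain a $T$-equivariant section step by step. This proves (3).
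\end{proof}

We identify $W$ with $\{e\}\times W$. The orbit closures are the non-empty sets $X_I=\bigcap_{D\in I}D$ with $I\subseteq\partial X$. The cone $c_I$ of $X_I$ is generated by $\rho(I)$. The variety $X_I$ has lattice $\rho(I)^\perp$, the same parabolic subgroup $P$, and the star of $c_I$ as its fan. The usual presentation of the Picard group gives
\begin{equation}\label{eq:count}
\#\{\text{$B$-stable prime divisors}\}=\rk\operatorname{Pic}X+\operatorname{codim}Z.
\end{equation}

\begin{lemma}\label{lem:flag}
Let $F$ be an effective combination of colors, with stabilizer $Q$. Then the $G$-translates of $F$ have no common point. Suppose that for all $n$ the only $B$-eigenvectors in $H^0(X,\OO_X(nF))$ are the constants. Then $\OO_X(F)$ is the pull-back of an ample sheaf $\mathcal L$ under a $G$-morphism $X\to G/Q^-$, and $H^0(X,\OO_X(nF))=H^0(G/Q^-,\mathcal L^n)$.
\end{lemma}

\begin{proof}
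The first assertion holds because $F$ contains no orbit. So the translates define a morphism to a projective space. Every non-zero $G$-stable ideal of the homogeneous coordinate ring of the image contains a power of the equation of $F$. Hence the image is a single orbit, with reduced stabilizer $Q^-$. The morphism lifts to the finite cover $G/Q^-$ over the open orbit of $X$, which is separable, and then everywhere by normality. Finally, restriction of sections to $Z$ is injective, since its kernel has no $B$-eigenvector, and pull-back from $G/Q^-$ to $Z$ is bijective.
\end{proof}

\section{Integrating vector fields of non-zero weight}\label{s:poles}

\begin{lemma}\label{lem:pole}
Let $\cV$ be a $T$-linearized vector bundle on $X$, and let $\lambda\in\Chi(T)\otimes\QQ$ be dominant. Let $m$ be the maximum of $(\chi,\lambda)$ over the weights $\chi$ of the fibers of $\cV$ at points of $X^T$. Let $F$ be an effective combination of colors, and $E$ a component of $F$. Then every weight $\mu$ of $H^0(E,\cV(F)|_E)$ satisfies
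\[
(\mu,\lambda)\le m-\min\{(\beta,\lambda)\mid\beta\in\Pi\text{ moves }E\}.
\]
\end{lemma}

\begin{proof}
Here $\OO_X(F)$ is linearized as a subsheaf of $k(X)$. For a color $E'$, the sheaf $\OO_X(E')$ is generated by the module spanned by the translates of its canonical section, which is a highest weight vector. So its weight at a fixed point $x$ lies in $-\ZZ_{\ge0}\Pi$. If $x\in E'$, it lies in $-\beta-\ZZ_{\ge0}\Pi$ for some $\beta$ moving $E'$. Hence the weights of $\cV(F)$ at points of $E^T$ satisfy the inequality. The weight of a section lies in the convex hull of these, as one sees by restricting it to closures of orbits of general cocharacters.
\end{proof}

\begin{corollary}\label{cor:H1}
We have $H^1(X,\OO_X)=0$. No weight of $H^1(X,\cS_X)$ has the form $n\chi$ with $n\ge2$ and $0\ne\chi\in\Chi(T)$.
\end{corollary}

\begin{proof}
Let $\cV$ be $\OO_X$ or $\cS_X$. It is trivial on $X^\circ$, so $H^1(X^\circ,\cV)=0$. Hence $H^1(X,\cV)$ is a quotient of $\varinjlim_FH^0(X,\cV(F)/\cV)$. By Lemma~\ref{lem:pole}, its weights satisfy $(\mu,\lambda)\le m$, with strict inequality for regular $\lambda$. For $\OO_X$ we have $m=0$. Taking for $\lambda$ the sum of the positive roots then excludes all dominant weights.

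The weights of $\cS_X$ at fixed points lie in $\Phi\cup\{0\}$. Suppose that $\mu=n\chi$ is a dominant weight of $H^1(X,\cS_X)$. With $\lambda=\mu$ we get $0<(\mu,\mu)\le(\theta,\mu)$, where $\theta$ is the highest root of some simple factor. Then $\langle\chi,\theta^\vee\rangle\ge1$, so $(\theta,\theta)\le(\theta,\mu)$. Adding the two inequalities gives $\mu=\theta$. This contradicts the strict inequality for a regular dominant $\lambda$ close to $\theta$.
\end{proof}

In particular $M_D=H^0(X,\OO_X(D))/k$.

\begin{proposition}\label{prop:integrate}
Every $T$-eigenvector of non-zero weight in $\Lie\Aut(X,\D)$ is tangent to $\Aut(X,\D)_\red$.
\end{proposition}

\begin{proof}
Let $\chi$ be the weight. Put $R_n=k[t]/(t^n)$, and let $T$ act on $\operatorname{Spec}R_n$ through $\chi$. The eigenvector is a $T$-equivariant $R_2$-point of $\Aut(X,\D)$. Suppose that it has been extended to an equivariant $R_n$-point $g$. The obstruction to lifting $g$ to $R_{n+1}$ is a class of weight $n\chi$ in $H^1(X,\T_X(-\log\D))$.

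Since $H^1(X,\OO_X)=0$, each divisor $g(D_{R_n})$ with $D\in\E$ is defined by a section of $\OO_X(D)\otimes R_n$. So it lifts to a divisor $D'$ over $R_{n+1}$. For $D\in\D$ put $D'=D_{R_{n+1}}$. The local lifts of $g$ sending every $D_{R_{n+1}}$ to $D'$ form an $\cS_X$-torsor, whose class maps to the obstruction. By Corollary~\ref{cor:H1} the obstruction vanishes.

The lifts of $g$ form an affine space, in which $T$ has a fixed point. Iterating, we obtain a $k[[t]]$-point, and it factors through the reduced subgroup.
\end{proof}

\section{Spherical roots of regular embeddings}\label{s:roots}

Call a simple root \emph{white} if it lies in $\Phi^u$, and \emph{black} otherwise. Black roots are orthogonal to $\Lambda$. So a black root adjacent to the support of a spherical root belongs to that support.

For $\sigma\in\Sigma$, let $\bar\sigma$ be the primitive element of $\ZZ\Phi$ on the ray of $\sigma$. Choose a cone of codimension one of the fan inside $\sigma^\perp$. Its orbit closure $X_\sigma$ has lattice $\ZZ\sigma$ and a single closed orbit $Z\ni z$, with normal weight $\sigma$. Put $T_\sigma=(\ker\sigma)^\circ$, and let $C_\sigma$ be the component through $z$ of the fixed locus of $T_\sigma$ in $X_\sigma$. Taking $T_\sigma$-invariants in Definition~\ref{def:regular} shows that $C_\sigma$ is regular under the centralizer of $T_\sigma$.

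\begin{lemma}\label{lem:rankone}
\begin{enumerate}
\item Suppose that $\bar\sigma$ is a root $\alpha$. Then either $\sigma=\alpha$ and $C_\sigma=\PP^1\times\PP^1$ with the diagonal as boundary, or $p\ne2$, $\sigma=2\alpha$ and $C_\sigma=\PP^2$ with a conic as boundary. Let $y\in C_\sigma\smallsetminus Z$ be fixed by $T$. Then $\pm\alpha$ are not roots of $G_y$, and every other $\alpha$-string contains as many roots of $G_y$ as roots outside $\Phi^u$.
\item Otherwise $C_\sigma$ is a projective line joining $z$ to $wz$, where $w$ lies in the Weyl group of $\supp\sigma$ and $w\sigma=-\sigma$. There are roots $\delta\in\Phi^u\smallsetminus w\Phi^u$ and $\delta'\in w\Phi^u\smallsetminus\Phi^u$, supported in $\supp\sigma$, with $\delta-\delta'\in\QQ\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $T_\sigma$-weights of the tangent spaces of $X_\sigma$ are constant along $C_\sigma$.

In case (1), $C_\sigma$ is a surface. Each boundary curve contains a point $wz$ where its tangent weight is $\alpha$ and its normal weight $w\sigma$ is proportional to $\sigma$. Since $w^{-1}\alpha$ is positive, $w\sigma=\sigma$. So the boundary curves are disjoint and have self-intersection $\langle\sigma,\alpha^\vee\rangle>0$. By the Hodge index theorem there is only one. The surface has at least three $T$-fixed points, so one of them lies in the open orbit. This orbit is thus the quotient of $\SL_2$ by a maximal torus or by its normalizer. Its unique completion is $\PP^1\times\PP^1$ or the symmetric square of $\PP^1$. The latter has an inseparable closed orbit if $p=2$. Comparing tangent weights at $y$ and $z$ gives the last assertion.

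In case (2), $C_\sigma$ is a $T$-regular curve, so its second fixed point is some $wz\in Z$, with normal weight $w\sigma=-\sigma$. Take a dominant cocharacter orthogonal exactly to the simple roots in $\supp\sigma$. It lies in $T_\sigma$, so its weights at $wz$ are non-negative. Hence $wz$ lies in its source on $Z$, and $w$ can be chosen as stated. The sets $\Phi^u$ and $w\Phi^u$ are distinct but agree as multisets modulo $\QQ\sigma$. This gives $\delta$ and $\delta'$.
\end{proof}

Knop has classified the spherical homogeneous spaces of rank one with smooth stabilizers \cite[Theorem~2.3 and Section~7]{Kn14b}. Such a space is either horospherical or parabolically induced from one whose spherical root has full support. The possible $\bar\sigma$, with the white roots in their supports, are the following, together with some further cases listed below.
\[
\begin{array}{l|l|l|l}
\text{type}&\text{support}&\text{coefficients of }\bar\sigma&\text{white roots}\\ \hline
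a_n\ (n\ge1)&\mathsf A_n&1,\dots,1&\alpha_1,\alpha_n\\
b_n\ (n\ge2)&\mathsf B_n&1,\dots,1&\alpha_1,\text{ possibly }\alpha_n\\
c_n\ (n\ge3)&\mathsf C_n&1,2,\dots,2,1&\alpha_2,\text{ possibly }\alpha_1\\
f_4&\mathsf F_4&1,2,3,2&\alpha_4\\
g_2&\mathsf G_2&2,1&\alpha_1\\
g_2'&\mathsf G_2&1,1&\text{both}\\ \hline
d_2&\mathsf A_1\times\mathsf A_1&1,1&\text{both}\\
d_n\ (n\ge3)&\mathsf D_n&2,\dots,2,1,1&\alpha_1\\
b_3'&\mathsf B_3&1,2,3&\alpha_3
\end{array}
\]
The further cases come from inseparable isogenies:
\begin{itemize}
\item[(i)] $\alpha+q\alpha'$ on $\mathsf A_1\times\mathsf A_1$ with $q>1$ a power of $p$, and $2\alpha_1+4\alpha_2+3\alpha_3$ on $\mathsf C_3$ for $p=2$;
\item[(ii)] the highest roots of $\mathsf B_n,\mathsf C_n,\mathsf F_4$ for $p=2$, and the two non-simple long positive roots of $\mathsf G_2$ for $p=3$.
\end{itemize}
For an adjoint group, a row of the table and the white roots determine the identity component of the stabilizer. The stabilizer is connected, except that in types $a_1$, $g_2$, and $b_n$ with $\alpha_n$ black, it may also contain the reflection in $\bar\sigma$. By Lemma~\ref{lem:rankone}, for $X_\sigma$ this happens exactly when $\sigma=2\bar\sigma$.

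\begin{lemma}\label{lem:table}
Cases \textup{(i)} and \textup{(ii)} do not occur for $X$. In the last three rows of the table we have $\sigma\in\{\bar\sigma,\bar\sigma/2\}$ and $\delta-\delta'=\pm\bar\sigma$, and the vector fields $e_\delta,e_{\delta'}$ satisfy
\begin{equation}\label{eq:curve}
e_{\delta'}=c\,f_{\delta'-\delta}\,e_\delta\ne0\quad\text{along }C_\sigma
\end{equation}
for some $c\in k$. If $\bar\sigma=\alpha+\alpha'$ has type $d_2$, then $\alpha^\vee$ and $\alpha'^\vee$ agree on $\Lambda$.
\end{lemma}

\begin{proof}
In case (i), no non-zero multiple of $\sigma$ is a difference of two roots supported in $\supp\sigma$. This contradicts Lemma~\ref{lem:rankone}(2).

In case (ii), the long root $\alpha=\bar\sigma$ is a non-simple root of a subsystem of type $\mathsf B_2$ or $\mathsf G_2$. This subsystem has a base $\eta,\eta'$ of positive roots with $(\eta,\alpha)\le0$. The $\alpha$-string of $-\eta$ consists of negative roots, so $U_{-\eta}\subset G_y$ for every $y$ as in Lemma~\ref{lem:rankone}(1). The string $\{-\eta',-s_\alpha\eta'\}$ contains a root of $G_y$. Replacing $y$ by $s_\alpha y$ if necessary, we get $U_{-\eta'}\subset G_y$. Then $U_{-\alpha}\subset G_y$, a contradiction.

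In the last three rows, a class modulo $\QQ\sigma$ contains at most two roots supported in $\supp\sigma$, and they differ by $\pm\bar\sigma$. So $e_\delta$ and $e_{\delta'}$ are sections of the same $T_\sigma$-isotypic line bundle on $C_\sigma$, non-zero at $z$ and at $wz$ respectively. Their ratio is a $T$-eigenfunction on $C_\sigma$. This gives \eqref{eq:curve} and $\bar\sigma\in\ZZ\sigma$. Since some coroot takes the value $2$ on $\bar\sigma$, we get $\sigma\in\{\bar\sigma,\bar\sigma/2\}$.

In type $d_2$ we have $w=s_\alpha s_{\alpha'}$. The weights $\gamma_i$ and $w\gamma_i$ of $\OO_X(D_i)$ at the two ends of $C_\sigma$ differ by a multiple of $\sigma$. This gives the last assertion.
\end{proof}

The next statement is false for general spherical varieties in characteristic $2$; see \cite{Kn14b}. The last part of its proof adapts the argument of \cite[Proposition~6.5]{Kn14a}, which Knop credits to Pezzini.

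\begin{proposition}\label{prop:obtuse}
Distinct $\sigma,\tau\in\Sigma$ satisfy $(\sigma,\tau)\le0$. In particular $\Sigma$ is linearly independent.
\end{proposition}

\begin{proof}
For $p\ne2$ this holds for all spherical varieties \cite[Theorem~4.5]{Kn14b}. Let $p=2$ and suppose $(\sigma,\tau)>0$. Write $\sigma^+$ for the set of simple roots having positive product with $\sigma$. Then $\sigma^+$ meets $\supp\tau$, and $\tau^+$ meets $\supp\sigma$.

If $\sigma$ had type $d_2$, both its simple roots would lie in $\tau^+$ by Lemma~\ref{lem:table}. They would be the ends of a support of type $a_n$ with $n\ge3$, hence adjacent to black roots. This is impossible, so both supports are connected.

Suppose that $\supp\sigma$ contains black roots. Each element of $\sigma^+$ is adjacent to all black components of $\supp\sigma$. By symmetry, the two supports have the same black roots. The supports are distinct, so we may assume that $\supp\tau$ has a white root $\beta'\notin\supp\sigma$. Its other white root $\beta$ lies in $\sigma^+\cap\tau^+$. By the table, $\supp\tau\smallsetminus\{\beta'\}$ is a chain of type $\mathsf A$ or $\mathsf C$ whose first root is $\beta$. This chain does not occur in the table. So $\supp\sigma$ has a second white root, attached to the chain at the same node as $\beta'$. That node is a branch node. Hence both types are $a_n$ and $(\sigma,\tau)=0$, a contradiction.

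So both supports are white. Up to order, the only remaining case is $\sigma=\alpha$ and $\tau=\alpha+\alpha'$, with $\alpha,\alpha'$ adjacent simple roots. These span a face of $\QQ_{\ge0}\Sigma$. Passing to an orbit closure, we may assume that $X$ has rank two and $\Sigma=\{\sigma,\tau\}$.

We use \cite[Proposition~2.3]{Kn14a}: a white root $\beta$ moves one or two colors, and $\beta^\vee|_\Lambda$ is a positive combination of their images under $\rho$; if there are two, both images are positive on $\beta$. A dominant cocharacter orthogonal only to $\alpha$ has source $C_\sigma=\PP^1\times\PP^1$. Pulling back its two colors to the open cell gives two colors of $X$ moved by $\alpha$. One of them, say $E$, has $\rho(E)$ positive on both $\sigma$ and $\tau$.

The sum $F$ of the other colors therefore satisfies the hypothesis of Lemma~\ref{lem:flag}, and we get a morphism $X\to G/Q^-$. The root $\alpha$ moves a component of $F$. So does $\alpha'$, because $\langle\alpha,\alpha'^\vee\rangle<0$. Choose a fixed point $y\in C_\tau$ as in Lemma~\ref{lem:rankone}(1). Replacing it by $s_\tau y$ if necessary, we have $G_y\subseteq Q^-$. So $G_y$ has no positive root supported in $\{\alpha,\alpha'\}$. Counting roots in $\tau$-strings shows that $G_y$ contains $U_{-\alpha}$ and $U_{-\alpha'}$, hence $U_{-\tau}$. This is a contradiction.
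\end{proof}

\begin{proposition}\label{prop:saturated}
The elements $\bar\sigma$, for $\sigma\in\Sigma$, form a basis of $\ZZ\Phi\cap\QQ\Sigma$.
\end{proposition}

\begin{proof}
Otherwise there is a linear relation among them modulo some prime. Consider only the spherical roots occurring in it, and let $\Theta$ be the union of their supports. No simple root can have coefficient $1$ in one $\bar\sigma$ and $0$ in all the others.

Suppose that some $\sigma$ has type $d_n$ with $n\ge4$, and let $K$ be its black component. At most one other support meets $K$. It has type $a_5$ if $n=4$ and type $d_5$ if $n=5$, and it does not exist if $n\ge6$. On two suitable roots of $K$, the two coefficient vectors are then $(1,1)$ and $(1,2)$. They are independent modulo every prime. So this type does not occur, and every support is a chain or has type $d_2$.

Let $\beta$ be an end of a component $\Theta_0$ of $\Theta$, of maximal length among the roots of $\Theta_0$. By the table, its coefficient in each $\bar\sigma$ is $0$ or $1$. So it lies in two supports, say those of $\sigma$ and $\tau$. We note a consequence of Proposition~\ref{prop:obtuse} and Lemma~\ref{lem:table}: if $\sigma^+$ meets $\tau^+$, then neither root has type $d_2$, and neither support contains the other. In that case the two chains separate at a branch node.

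Suppose that $\beta$ is black. Both chains begin with its black component, followed by an element of $\sigma^+$, respectively $\tau^+$. So in any case they separate at a branch node, and both have type $d_3$. The branch node is then their common white root. The last root of one chain is black and adjacent to the other chain, which is impossible.

Hence $\beta$ is white, and the table gives $\beta\in\sigma^+\cap\tau^+$. So the chains have type $a$ and separate at a black branch node. The root following that node in either chain is adjacent to the other chain, so it is white. This applies to all three ends of $\Theta_0$. Thus $\Theta_0$ has type $\mathsf D_4$ and carries exactly the three roots of type $a_3$. Their coefficients in the relation satisfy
\[
c_1+c_2=c_1+c_3=c_2+c_3=c_1+c_2+c_3=0,
\]
so they vanish. This is a contradiction.
\end{proof}

\section{Automorphisms preserving the whole boundary}\label{s:boundary}

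We recall Demazure's theorem \cite{De77}. Let $Z=G/P^-$, with $G$ adjoint and no simple factor contained in $P$. Then the group scheme $\Autz(Z)$ is semisimple and adjoint. It equals $G$, except that factors with $(G,\text{white roots})$ of type $(\mathsf C_n,\alpha_1)$, $(\mathsf B_n,\alpha_n)$, $(\mathsf G_2,\alpha_1)$, where $n\ge2$, are enlarged to $\mathsf A_{2n-1}$, $\mathsf D_{n+1}$, $\mathsf B_3$ respectively. We call such factors \emph{exceptional}.

\begin{theorem}\label{thm:boundary}
The group scheme $\Aut(X,\partial X)$ is smooth, and $G^+=\Autz(X,\partial X)$ is reductive. For every closed orbit $Z$, the map $G^+\to\Autz(Z)$ is the adjoint quotient. The connected center $S$ of $G^+$ has dimension $\dim\V^\ell$. The lattice, colors, fan and spherical roots of $X$ are the same for $G$ and for $G^+$.
\end{theorem}

We prove this after two lemmas.

\begin{lemma}\label{lem:inj}
The restriction $H^0(X,\cS_X)\to H^0(Z,\cS_X|_Z)$ is injective.
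\end{lemma}

\begin{proof}
Otherwise the kernel contains a $B$-eigenvector $\xi$, of dominant weight $\mu$. On $P^u\times W$ we have
\[
\xi=f_\mu\partial+\sum_{\alpha\in\Phi^u}c_\alpha f_{\mu-\alpha}\epsilon_\alpha,
\]
where $\partial$ is an invariant field on the torus of $W$, and $\epsilon_\alpha$ is the left-invariant field on $P^u$ defined by $e_\alpha$. The functions that occur are regular on $W$ and vanish at $z$. So their weights are non-zero elements of $-\QQ_{\ge0}\Sigma$. As $\mu$ is dominant, the first term is absent.

These functions are monomials in the equations of $D_1,\dots,D_r$. Let $f_{-\gamma}$, with $\gamma=\alpha-\mu$, be the lexicographically smallest one. Divide by it, restricting successively to the $D_i$. We obtain a global section of $\T_Z\otimes\mathcal L$ with value $c_\alpha e_\alpha\ne0$ at $z$, where $\mathcal L$ has weight $-\gamma$ at $z$.

Choose $\beta\in\Pi$ with $(\gamma,\beta)>0$. It is white, and $\mathcal L$ has negative degree on the curve $\overline{U_\beta z}$. Suppose that the whole $\beta$-string of $\alpha$ lies in $\Phi^u$. Then it spans a trivial direct summand of $\T_Z$ on this curve, and the component of our section in that summand vanishes. This is a contradiction. So $\beta$ is the only white root in $\supp\alpha$.

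The weight $\mu$ is dominant and lies in $\QQ\Phi$, so $\mu\in\QQ_{\ge0}\Pi$. Hence $\supp\gamma\subseteq\supp\alpha$. Since $\Sigma$ is orthogonal to the black roots, $\gamma$ is a multiple of a single $\sigma\in\Sigma$.

If $\mu\ne0$, then $\supp\alpha$ is a component of $\Pi$, and $\gamma$ is dominant. So the root $\alpha$ is a sum of two non-zero dominant weights. This forces $\gamma$ to be the first or last fundamental weight of $\mathsf A_n$, or the first of $\mathsf C_n$. Then $\gamma=\sigma$, contrary to Lemmas~\ref{lem:rankone} and~\ref{lem:table}.

If $\mu=0$, then $\xi$ is $G$-invariant, $\bar\sigma=\alpha$, and $\xi$ is non-zero on $X_\sigma$. But the open orbit of $X_\sigma$ contains a $T$-fixed point, where the tangent space has no zero weight. So $\xi$ vanishes on this orbit, a contradiction.
\end{proof}

The group $\Autz(X,\partial X)_\red$ is linear, because $X$ is rational. Its unipotent radical acts trivially on $Z$ and on the normal line bundles of $Z$. By Lemma~\ref{lem:inj} this radical is trivial. So the group is reductive, and $X$ is regular under it with the same boundary. By \eqref{eq:count}, a Borel subgroup containing the image of $B$ stabilizes all $B$-stable prime divisors, hence all lines $kf_\chi$. So the lattice, colors, fan and spherical roots are unchanged.

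\emph{From now on, until Section~\ref{s:insep}, we replace $G$ by $\Autz(X,\partial X)_\red$.} Then $T$ acts faithfully on $X^\circ$, so every simple factor has a white root.

By \cite[Theorem~6.1]{Kn91}, the connected equivariant automorphism group of the open orbit is a torus of dimension $\dim\V^\ell$. It fixes all colors and invariant valuations, so it acts on $X$. It is therefore the connected center $S$ of $G$. Comparing dimensions, we obtain
\begin{equation}\label{eq:lattices}
\Chi(T)=\ZZ\Phi+\Lambda,\qquad\QQ\Phi\cap\QQ\Lambda=\QQ\Sigma.
\end{equation}
Thus restriction to $\Lambda$ identifies the cocharacters of $S$ with the integral points of $\V^\ell$.

\begin{lemma}\label{lem:exceptional}
No simple factor of $G$ is exceptional.
\end{lemma}

\begin{proof}
Suppose that $G_e\times G'\to G$ is a central isogeny with $G_e$ simply connected and exceptional. Let $P_e\subset G_e$ be the inverse image of $P$, and put $Z_e=G_e/P_e^-$. Let $\widehat G_e$ be the simply connected cover of $\Autz(Z_e)$. Choose $x\in W$ in the open orbit, and let $K$ be the identity component of its stabilizer in $G_e$. We claim that, up to conjugacy,
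\[
(P_e^-,P_e^-)\subseteq K\subseteq P_e^-,\quad\text{or}\quad K=\mathsf G_2\subset\mathrm{Spin}_7,\quad\text{or}\quad K=\SL_3\subset\mathsf G_2.
\]

Let $T_0\subseteq T$ be the largest subtorus killed by $\Lambda$ and by the roots of $G'$. It fixes $W$ pointwise. For $y\in W$, let $\mathfrak m_y$ be the sum of the non-zero $T_0$-weight spaces of $\Lie G_y$. In each such weight it is a complement to $\Lie P^u$ in $\g$, so the $\mathfrak m_y$ form a vector bundle on $W$. Since $G_x$ is smooth, $\mathfrak m_x$ is spanned by the Lie algebras of the attracting and repelling unipotent subgroups of a general cocharacter of $T_0$ in $G_x$. These lie in $G_e$, so $\mathfrak m_x\subseteq\Lie K$.

Suppose that no spherical root involves $G_e$. By \eqref{eq:lattices}, the roots of $G_e$ are distinct and non-zero on $T_0$. So the roots of $K$ are those of $P_e^-$, and we are in the first case.

Otherwise, by the table, $G_e$ supports a spherical root $\sigma$ of type $b_3'$ or $g_2$, and $T_0$ is generated by the black coroots of $G_e$. In type $b_3'$ we get $\dim K\ge\dim T_0+\dim\mathfrak m_x=2+12$. In type $g_2$, take $y\in W$ in the open orbit of $X_\sigma$. Its connected stabilizer in $G_e$ is $\SL_3$, and $\mathfrak m_y$ has dimension $6$, so it generates $\mathfrak{sl}_3$. By semicontinuity $\dim K\ge8$. In both types $\dim G_ex\le\dim Z_e+1$. All orbits of $P_e^u$ times the maximal torus of $G_e$ on $G_ex\cap X^\circ$ have at least this dimension. So $G_e/K$ is spherical of rank one, with parabolic subgroup $P_e$. Knop's classification now gives the claim.

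In the first case replace $K$ by $(P_e^-,P_e^-)$. Then $\Omega=G_e/K$ is, respectively, the punctured cone over $Z_e$, the variety of octonions of norm $1$, or the variety of octonions of norm $0$ and trace $1$. It has a $G_e$-regular completion $\overline\Omega$: a $\PP^1$-bundle over $Z_e$, or a quadric of dimension $7$ or $6$. The action extends to $\widehat G_e$, preserving the boundary.

The stabilizer group scheme $H$ of $x$ in $G_e\times G'$ is generated by its reduced part and a central subgroup scheme. So it normalizes $K$, and $Gx=(\Omega\times G')/H$. Here $H$ acts on $\Omega$ by scalars in the first two cases, and through the involution $u\mapsto1-u$ in the third. These actions commute with $\widehat G_e$, so $\widehat G_e$ acts on $Gx$.

Let $\xi\in\Lie\widehat G_e$ and $D\in\partial X$. Extend the valuation of $D$ to a valuation $v$ of $k(\Omega\times G')$. Near the center of $v$ on $\overline\Omega$ we can write $\xi=\sum a_j\xi_j$, with $a_j$ regular and $\xi_j\in\Lie G_e$. So $v(\xi f)\ge v(f)$ for all $f\in k(X)$. Hence $\xi$ defines a global section of $\cS_X$.

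If this section is zero, then $\xi$ is tangent to the $H$-orbits on $\Omega$, so it acts trivially on $Z_e$ and is central. A short root of $G_e$ has multiplicity two in $\Lie\widehat G_e$. It therefore has multiplicity at least two in $H^0(X,\cS_X)$. This contradicts Proposition~\ref{prop:integrate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
By Lemma~\ref{lem:exceptional}, $\Autz(Z)$ is the adjoint group of $G$. By Proposition~\ref{prop:integrate}, it remains to show that every $T$-invariant $\xi\in H^0(X,\cS_X)$ lies in $\ft$.

The restriction of $\xi$ to $Z$ lies in the Lie algebra of the adjoint torus, and the root spaces of $H^0(X,\cS_X)$ are those of $\g$. So $[\xi,e_\alpha]=a(\alpha)e_\alpha$ as vector fields, for some $a\in\Hom(\ZZ\Phi,k)$. The function $\xi f_\chi/f_\chi$ is regular and $T$-invariant on $X^\circ$, hence constant. So $\xi f_\chi=b(\chi)f_\chi$ for some $b\in\Hom(\Lambda,k)$. By Lemma~\ref{lem:inj}, the pair $(a,b)$ determines $\xi$. By \eqref{eq:lattices}, it comes from $\ft$ exactly when $a=b$ on $\ZZ\Phi\cap\Lambda$.

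Let $\sigma\in\Sigma$. Being $T$-invariant, $\xi$ is tangent to $C_\sigma$. If $\bar\sigma$ is a root, the $T$-invariant logarithmic vector fields on the surface $C_\sigma$ form a line, which is the image of $\ft$. Hence $a(\sigma)=b(\sigma)$. Otherwise, applying $\xi$ to \eqref{eq:curve} gives $a(\bar\sigma)=b(\bar\sigma)$.

So $a=b$ on the lattice spanned by one of $\bar\sigma$, $2\bar\sigma$ for each $\sigma$, and $2\bar\sigma$ is needed only if $p\ne2$. By Proposition~\ref{prop:saturated} and \eqref{eq:lattices}, the index of this lattice in $\ZZ\Phi\cap\Lambda$ is finite and invertible in $k$. Therefore $\xi\in\ft$.
\end{proof}

\section{Divisors outside the linear part of the valuation cone}\label{s:nonlinear}

Call $D\in\partial X$ \emph{linear} if $\rho(D)\in\V^\ell$. Equivalently, a non-trivial subtorus of $S$ fixes $D$ pointwise. A \emph{root of $D$} is an element $\gamma\in\Lambda$ with $\langle\rho(D),\gamma\rangle=-1$ and $\langle\rho(E),\gamma\rangle\ge0$ for all other $B$-stable prime divisors $E$. The roots of $D$ are the weights of the non-constant $B$-eigenvectors in $H^0(X,\OO_X(D))$. So $M_D\ne0$ if and only if $D$ has a root.

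Let $\E^\ell$ be the set of linear elements of $\E$, and $\E^n$ the set of non-linear elements of $\E$ that have a root. The complex case of the next lemma is in \cite[Section~7]{Pe15}.

\begin{lemma}\label{lem:nlroot}
Each $D\in\E^n$ has a unique root $\gamma_D$. It is a dominant spherical root, and it vanishes on $\rho(D')$ for all other $D'\in\partial X$. The other spherical roots are orthogonal to $\gamma_D$ and vanish on $\rho(D)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a root of $D$. The linear divisors generate $\V^\ell$ as a cone, so $\gamma$ vanishes on $\V^\ell$ and lies in $\QQ\Sigma$. As $\gamma$ is dominant, $(\gamma,\tau)\ge0$ for all $\tau\in\Sigma$. Proposition~\ref{prop:obtuse} then gives $\gamma\in\QQ_{\ge0}\Sigma$. So $\gamma\le0$ on $\V$, and $\gamma$ vanishes on all the other $\rho(D')$.

Every edge of the simplicial cone $\V/\V^\ell$ contains the image of a boundary divisor. Hence $\gamma$ is non-zero on exactly one edge, and this edge contains the image of $\rho(D)$. Being primitive, $\gamma$ is the corresponding spherical root. Orthogonality follows from Proposition~\ref{prop:obtuse}.
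\end{proof}

The support of $\gamma_D$ is the diagram of a semisimple normal subgroup $G_D$ of $G$, and these supports are pairwise disjoint. By Lemmas~\ref{lem:table} and~\ref{lem:exceptional}, the pair $(G_D,\gamma_D)$ appears in the following table. Groups are given up to central isogeny, the $\omega_i$ are fundamental weights, and $\varepsilon$ is the highest weight of the vector representation.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l|l}
G_D&\gamma_D&Y_D&A_D\\ \hline
\SL_{n+1}\ (n\ge1)&\omega_1+\omega_n&\PP^n\times(\PP^n)^*&\SL_{n+1}\times\SL_{n+1}\\
\SO_m\ (m\ge4)&\varepsilon&\text{quadric in }\PP^m&\SO_{m+1}\\
\SO_m\ (m\ge3)&2\varepsilon&\PP^{m-1}&\SL_m\\
\Sp_{2n}\ (n\ge3)&\omega_2&\mathrm{Gr}(2,2n)&\SL_{2n}\\
\mathsf F_4&\omega_4&\text{Cayley plane}&\mathsf E_6
\end{array}
\end{equation}
In the third row $m$ is even if $p=2$.

\begin{theorem}\label{thm:nonlinear}
The group scheme $G_1=\Autz(X,\partial X\smallsetminus\E^n)$ is smooth and reductive, with connected center $S$. Its simple factors are obtained from those of $G$ by replacing $G_D$ with $A_D$ for each $D\in\E^n$, and $\Lie G_1$ maps onto $\bigoplus_{D\in\E^n}M_D$. The variety $X$ is $G_1$-regular with boundary $\partial X\smallsetminus\E^n$. It has the same colors for $B$ and for any Borel subgroup $B_1\supseteq B$ of $G_1$.
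\end{theorem}

The proof takes the rest of the section. Fix $D\in\E^n$, put $\sigma=\gamma_D$, and let $Q\supseteq B$ be the parabolic subgroup of the dominant weight $\sigma$.

\begin{lemma}\label{lem:Y}
The sheaf $\OO_X(D)$ is globally generated, and its section ring defines a morphism $\pi\colon X\to Y_D$, with $Y_D$ as in \eqref{eq:table}. The variety $Y_D$ is $G$-regular with boundary $\bar D\cong G/Q^-$, and $\pi^*\bar D=D$. Moreover $\dim M_D=\dim A_D-\dim G_D$.
\end{lemma}

\begin{proof}
The divisor $F=D+\operatorname{div}f_\sigma$ is a combination of colors, so $\OO_X(D)$ is globally generated. Let $f_\chi$ be a $B$-eigenvector in $H^0(D,\OO_D(nF))$. Then $-\chi\in\QQ_{\ge0}(\Sigma\smallsetminus\{\sigma\})$, and $n\sigma+\chi$ is dominant. So $0\le(n\sigma+\chi,-\chi)=-(\chi,\chi)$, and $\chi=0$. By Lemma~\ref{lem:flag}, the section ring of $\OO_D(D)$ is that of the ample sheaf of weight $\sigma$ on $G/Q^-$. Weyl's dimension formula gives $\dim M_D$.

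This ring is generated in degree one \cite[Chapter~3]{BK05}. Since $H^1(X,\OO_X)=0$, it is the quotient of $R=\bigoplus_nH^0(X,\OO_X(nD))$ by the equation of $D$. So $R$ is generated in degree one, and $Y_D=\operatorname{Proj}R$ contains $G/Q^-$ as a Cartier divisor with normal weight $\sigma$.

By Lemma~\ref{lem:nlroot}, all closed orbits of $X$ lie in $D$. So $G/Q^-$ is the only closed orbit of $Y_D$, and $Y_D$ is smooth. It is regular because $d\sigma\ne0$. If $\sigma=\varepsilon$, the description of $R$ shows that $Y_D$ is a quadric. Otherwise $\sigma\in\ZZ\Phi$, so $G$ acts through its adjoint group, and Knop's classification determines the open orbit. Its unique completion is the variety in \eqref{eq:table}.
\end{proof}

\begin{lemma}\label{lem:field}
The sheaf $\cV=\T_X(-\log(\partial X\smallsetminus\{D\}))$ has a global section of weight $\sigma$ that is transversal to $D$ along $D\cap X^\circ$.
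\end{lemma}

\begin{proof}
By Proposition~\ref{prop:local}, $Y_D^\circ\cong Q^u\times\mathbb A^1$, with coordinate $f_{-\sigma}$ on the second factor. So $X'=\pi^{-1}(Y_D^\circ)$ is isomorphic to $Q^u\times W'$, where $W'=\pi^{-1}(\mathbb A^1)$ is $T$-stable. It contains $X^\circ$. The variety $W'\cap D$ is smooth and irreducible. Its tangent weights at $z$ lie in $\Phi^u\cap\sigma^\perp$ or in $\rho(D)^\perp\subset\Lambda$.

Let $\beta_0\in\supp\sigma$ be the first simple root in types $a_n$, $b_n$, $f_4$, and the last one in types $c_n$, $d_n$. Its coefficient $c$ in $\sigma$ is $1/2$, $1$ or $2$, and $c=2$ only if $p\ne2$. It lies in no component of $\Pi\cap\sigma^\perp$ containing a white root. So it occurs neither in the other spherical roots nor in the elements of $\Phi^u\cap\sigma^\perp$.

By \eqref{eq:lattices}, there is thus a linear form $\nu$ on $\Chi(T)$ that equals $-\rho(D)$ on $\Lambda$ and $c^{-1}$ times the coefficient of $\beta_0$ on $\ZZ\Phi$. Double it if $c=2$. Then $\nu$ is a cocharacter fixing $W'\cap D$ pointwise, and $\langle\nu,\sigma\rangle$ is non-zero in $k$. Let $\partial$ be the vector field on $Q^u\times W'$ given by the action of $\nu$ on the second factor. Then $\xi=f_\sigma\partial$ is a section of $\cV$ on $X'$, of weight $\sigma$ and transversal to $D$.

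The poles of $\xi$ lie on $Q$-stable colors. These are moved only by roots $\beta$ with $(\beta,\sigma)>0$. The weights of $\cV$ at fixed points are zero, roots, or Weyl conjugates of $\sigma$. In each row of \eqref{eq:table}, all roots satisfy $(\alpha,\sigma)\le(\sigma,\sigma)$. If $\xi$ had a pole, Lemma~\ref{lem:pole} with $\lambda=\sigma$ would therefore give $(\sigma,\sigma)<(\sigma,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Suppose first that $\E^n=\{D\}$, and put $H=(G_1)_\red$. By Lemma~\ref{lem:field} and Proposition~\ref{prop:integrate}, $\Lie H$ generates $\cV$. Hence $H$ acts transitively and separably on $Y_D$. The identity component $K$ of the kernel of this action contains the radical of $H$. It stabilizes $D$, so it is a normal subgroup of $G$, namely the product of $S$ and the simple factors outside $G_D$. Thus $H$ is reductive with connected center $S$, and $X$ is $H$-regular. Theorem~\ref{thm:boundary}, applied to $H$, gives $G_1=H$.

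Write $G_1=KH'$, where $H'\supsetneq G_D$ is the product of the remaining simple factors. By Demazure's theorem, $H'\to\Autz(Y_D)$ is a central isogeny unless it involves an exceptional factor. Since $H'\supsetneq G_D$, the only such possibility is a group of type $\mathsf C_{m/2}$ in the third row of \eqref{eq:table}. The closed $G_1$-orbits have dimension $\dim Z+1$, so their $H'$-factor would be $\PP^{m-1}$. This contradicts Lemma~\ref{lem:exceptional} for $G_1$. So $H'=A_D$ up to central isogeny. By \eqref{eq:seq} and Lemma~\ref{lem:Y}, $\Lie G_1$ maps onto $M_D$.

The connected stabilizer $G$ of $D$ in $G_1$ is reductive and proper, so it does not contain $B_1$. By \eqref{eq:count}, all other $B$-stable prime divisors are $B_1$-stable.

For general $\E^n$ we remove one divisor at a time. The remaining divisors $D'$ stay non-linear, because $S$ is unchanged. The group $A_D$ acts trivially on $Y_{D'}$, because $G_D$ does and generates $A_D$ as a normal subgroup. So $G_{D'}$ is unchanged, and induction applies.
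\end{proof}

\section{Linear divisors and the Levi decomposition}\label{s:linear}

Let $D$ be linear, and let $\nu_D$ be the cocharacter $-\rho(D)$ of $S$. Then $f_\chi(\nu_D(t)x)=t^{\langle\rho(D),\chi\rangle}f_\chi(x)$. The weight spaces of $\nu_D$ in $H^0(X,\OO_X(D))$ are $G$-submodules, so each contains a $B$-eigenvector. We may therefore identify $M_D$ with the space of those $f\in H^0(X,\OO_X(D))$ that satisfy $f(\nu_D(t)x)=t^{-1}f(x)$. The following lemma extends Demazure's formula for toric root subgroups \cite{De70}.

\begin{lemma}\label{lem:vector}
The formula $\phi_f(x)=\nu_D(1+f(x))\,x$ defines an action of the vector group $M_D$ on $X$. It stabilizes all $S$-stable prime divisors other than $D$. Its Lie algebra maps isomorphically onto $M_D$ in \eqref{eq:seq}.
\end{lemma}

\begin{proof}
The source of $\nu_D$ is $D$. The open cell is a line bundle over $D$, on which $\nu_D$ acts by scalars. There $f(x)x$ is the value of a section of this bundle, and $\phi_f$ is translation by that section. If $x$ is outside the open cell, then $f(\nu_D(t)x)=t^{-1}f(x)$ is regular at $t=0$. So $f(x)=0$, and the formula is regular near $x$. We thus obtain a morphism $M_D\times X\to X$. From $g\circ\phi_f=g/(1+f)$ for $g\in M_D$, we get $\phi_g\phi_f=\phi_{f+g}$. The other assertions follow from the two descriptions of $\phi_f$.
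\end{proof}

Partition $\E^\ell$ into \emph{classes} $\cC$ under linear equivalence. For distinct $D,D'$ in one class, let $\gamma_{D,D'}\in\Lambda$ be the weight of the function with divisor $D'-D$. It is a root of $D$. Let $U_{D,D'}$ be the group of all $\phi_f$ with $f$ a scalar multiple of this function.

\begin{theorem}\label{thm:main}
Let $\D\subseteq\partial X$ be any subset.
\begin{enumerate}
\item The group scheme $\Aut(X,\D)$ is smooth, and the last map of \eqref{eq:seq} is surjective.
\item There is a unique Levi subgroup $A=A(X,\D)$ of $\Autz(X,\D)$ containing $\Autz(X,\partial X)$. It is generated by $G_1$ and the groups $U_{D,D'}$.
\item The simple factors of $A$ are those of $G_1$, together with one factor of type $\mathsf A_{|\cC|-1}$ for each class with $|\cC|\ge2$. The groups $A$ and $G_1$ have the same rank.
\item For $D\in\E^\ell$, the lines of weights $\gamma_{D,D'}$ have a unique $S$-stable complement $M_D^+$ in $M_D$. The unipotent radical is generated by the $\phi_f$ with $f\in M_D^+$ and $D\in\E^\ell$, and its Lie algebra is $\bigoplus_{D\in\E^\ell}M_D^+$.
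\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:boundary} and~\ref{thm:nonlinear} and Lemma~\ref{lem:vector}, the Lie algebra of the reduced group contains $H^0(X,\cS_X)$ and maps onto $\bigoplus_{D\in\E}M_D$. This proves (1).

We use a positivity argument modelled on \cite[Section~6]{Pe15}. As $X$ is complete, the images $\rho(E)$ of all $B$-stable prime divisors generate $\N$ as a cone. So there is a relation $\sum n_E\rho(E)=0$ with integers $n_E\ge2$. Put
\[
v=\sum_{E\in\E^\ell}\rho(E)+\sum_{E\notin\E^\ell}n_E\rho(E)=\sum_{E\in\E^\ell}(1-n_E)\rho(E).
\]
The second expression shows that $v$ is a cocharacter of $S$. Let $\gamma$ be a root of $D\in\E^\ell$, so that $\operatorname{div}f_\gamma=F-D$ with $F$ effective and non-zero. The first expression gives $\langle v,\gamma\rangle\ge0$. Equality holds exactly when $F$ is a single element of $\E^\ell$, that is, when $\gamma$ is some $\gamma_{D,D'}$.

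The weight spaces of $v$ in $M_D$ are $G$-submodules, so all weights of $v$ are non-negative. In the zero weight space, every $B$-eigenvector is a $G$-eigenvector. Looking at maximal weights, we see that $(G,G)$ acts trivially on this space. It is therefore the sum of the lines of weights $\gamma_{D,D'}$, and $M_D^+$ is the sum of the positive weight spaces.

Thus $v$ has no negative weight on $\Lie\Aut(X,\D)$. By \cite[Proposition~2.1.8]{CGP15}, $\Autz(X,\D)$ is the semidirect product of the attracting unipotent subgroup of $v$ and the centralizer $A$ of $v$. Both are smooth and connected. Comparing Lie algebras shows that they have the generators stated in (4) and (2).

The elements of a class $\cC$ span a linear system $\PP^{|\cC|-1}$. The group $G_1$ acts on it diagonally. The group $U_{D,D'}$ acts on it by elementary matrices if $D\in\cC$, and trivially otherwise. This gives a surjection $A\to\prod_\cC\PGL_{|\cC|}$. Its kernel stabilizes each element of $\E^\ell$. So the identity component of the kernel is a normal subgroup of $G_1$, and it contains $(G_1,G_1)$. Hence $A$ is reductive, with the stated simple factors. The centralizer of $S$ in $A$ is $G_1$, so the ranks agree.

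Finally, $v$ is central modulo the unipotent radical. So any Levi subgroup containing $S$ centralizes $v$, and equals $A$.
\end{proof}

\begin{example}
Let $X$ be the wonderful compactification of an adjoint simple group $H\ne\PGL_2$. The closed orbit is a full flag variety of $H\times H$, the space $\V^\ell$ is zero, and no spherical root is dominant. So $\Autz(X)=H\times H$ as group schemes, in every characteristic.
\end{example}

\section{Invariants under the Levi subgroup}\label{s:inv}

Order each class $\cC$ totally, and let $D_\cC$ be its least element. Let $B_A$ be the Borel subgroup of $A$ generated by $B_1$ and the $U_{D,D'}$ with $D'<D$. For $D\in\cC\smallsetminus\{D_\cC\}$ put $\gamma_D=\gamma_{D,D_\cC}$. Set
\[
\cM=\E^n\cup\bigcup_\cC(\cC\smallsetminus\{D_\cC\}),\qquad\Gamma=\{\gamma_D\mid D\in\cM\}.
\]
Call $I\subseteq\partial X$ \emph{saturated} if it does not meet $\E^n$ and contains every class that it meets. A subscript $A$ marks the invariants of $X$ as a spherical $A$-variety.

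\begin{theorem}\label{thm:inv}
\begin{enumerate}
\item The $B_A$-stable prime divisors are the $B$-stable ones outside $\cM$. The $A$-colors are the $G$-colors and the $D_\cC$ with $|\cC|\ge2$.
\item Restriction to $B$ identifies $\Lambda_A$ with $\rho(\cM)^\perp$, and $\Lambda=\Lambda_A\oplus\ZZ\Gamma$. So $\N_A$ is identified with $\Gamma^\perp\subseteq\N$. The map $\rho_A$ is obtained from $\rho$ by restriction to $\Lambda_A$.
\item We have $\V_A=\V\cap\Gamma^\perp$ and $\Sigma_A=\Sigma\smallsetminus\Gamma$.
\item The $A$-orbit closures are the non-empty $X_I$ with $I$ saturated. The closure of $AX_J$ is $X_I$, where $I$ is the largest saturated subset of $J$. The colored cone of $X_I$ is
\[
\bigl(c_I\cap\Gamma^\perp,\ \{D_\cC\mid\cC\subseteq I,\ |\cC|\ge2\}\bigr).
\]
\item We have $A/P_A^-\cong Z_1\times\prod_\cC\PP^{|\cC|-1}$, where $Z_1$ is obtained from $Z$ by replacing its $G_D$-factor with $Y_D$ for each $D\in\E^n$. There are two exceptions. In type $b_n$ with $\alpha_n$ white, the new factor consists of pairs of a maximal linear subspace of $Y_D$, in one of the two families, and a point on it. In type $c_n$ with $\alpha_1$ white, it consists of flags of dimensions $(1,2)$ in $k^{2n}$.
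\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:nonlinear} and Lemma~\ref{lem:vector}. A function $f_\chi$ is a $B_A$-eigenvector if and only if its divisor is $B_A$-stable. Moreover $\langle\rho(D),\gamma_{D'}\rangle=-\delta_{D,D'}$ for $D,D'\in\cM$. This gives (2).

Write $v\in\V$ as $\sum a_D\rho(D)$ inside a cone of the fan, with $a_D=0$ for divisors outside that cone. Then $v$ is the monomial valuation with value $a_D$ on a local equation of $D$. It lies in $\Gamma^\perp$ exactly when $a_D$ vanishes on $\E^n$ and is constant on each class. In that case $v$ is defined by the ideals of the $A$-stable divisors and of the intersections $\bigcap_{D\in\cC}D$. These ideals are $A$-stable, so $v$ is $A$-invariant.

Conversely, an $A$-invariant valuation takes the same value on local equations of all $A$-translates of $D$. For $D\in\E^n$ these translates have no common point, and for $D\in\cC$ they include all of $\cC$. Hence $\V_A=\V\cap\Gamma^\perp$. This cone is cut out by $\Sigma\smallsetminus\Gamma$, which is a linearly independent set of primitive elements of $\Lambda_A$. This proves (3).

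Every $A$-orbit closure is some $X_I$. The same facts about translates show that $X_I$ is $A$-stable exactly when $I$ is saturated. Its cone is then generated by the $\rho_A(D)$ with $D\in I\smallsetminus\cM$. Inside $\Gamma^\perp$, these vectors are $\rho(D)$ for $A$-stable $D$, and $\sum_{D'\in\cC}\rho(D')$ for $D=D_\cC$. They generate $c_I\cap\Gamma^\perp$. No $G$-color contains $X_I$, so (4) follows.

The group $P_A$ is the common stabilizer of the $A$-colors. This gives the product in (5), with $Z_1$ a closed $G_1$-orbit. The $A_D$-factor of $Z_1$ is a flag variety fibered over $Y_D$, and its restriction to $\bar D$ is the $G_D$-factor of $Z$. The fiber is a point, except in the two stated cases. There it is the spinor variety of $\mathsf B_{n-1}$, or $\PP^1$, and this identifies the factor.
\end{proof}

\section{Inseparable orbits}\label{s:insep}

In \cite{Pe15}, a variety with an open orbit is called regular if its orbit closures are smooth transversal intersections of stable divisors, and each stabilizer has a dense orbit in the normal space. For $p>0$ this is weaker than Definition~\ref{def:regular}. Theorem~\ref{thm:main} fails under the weaker condition.

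\begin{example}
This example belongs to the class studied in \cite{Ma25}. Let $p>0$ be arbitrary and $G=\Sp_4$. Let $X$ be the pull-back of the $\PP^1$-bundle $G/B\to\PP^3$ along the Frobenius morphism of $\PP^3$. Then $X$ is smooth and projective, and $G$ acts transitively on it. The Frobenius kernel of $\PGL_4$ also acts on $X$.

Suppose that $\Autz(X)$ is smooth. Then it is semisimple, and it acts on the base $\PP^3$. Its image in $\PGL_4$ contains the Frobenius kernel, so it is all of $\PGL_4$. As $X$ has dimension $4$ and Picard rank $2$, the group $\Autz(X)$ has type $\mathsf A_3\times\mathsf A_1$. Then $X$ maps equivariantly onto $\PP^1$, so $\Sp_4$ cannot be transitive. Hence $\Aut(X)$ is not smooth.
\end{example}

\begin{example}
Let $p=2$, and let $G=\SO_3$ be the stabilizer of a smooth conic in $\PP^2$. All tangents of the conic pass through one point $o$, which is not on the conic. Let $X$ be the blow-up of $o$. It has three $G$-orbits: the conic, the exceptional curve, and their complement. The normal weights are non-zero, so the weaker condition holds.

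The group $\Autz(X)$ is the stabilizer of $o$ in $\PGL_3$. Each of its Levi subgroups stabilizes a line of $\PP^2$. But $G$ stabilizes no line, since it is transitive on the conic. So no Levi subgroup of $\Autz(X)$ contains $G$.
\end{example}

\end{document}
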